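# Self-consistent Airy gas and gradient corrections for interacting two-dimensional fermion gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trappe, Len, Ng, and Englert obtained Airy-averaged densities and a gradient correction to the energy for two-dimensional fermions in a smooth effective potential. We extend both to a gas with a repulsive local interaction of arbitrary strength $\alpha$, for which the effective potential varies on the scale of the quantum edge and their correction becomes ambiguous. We solve the self-consistent equations for a constant external force exactly, in terms of a Fredholm determinant of the Airy kernel. The resulting zero-temperature density is nonnegative and stays finite at stationary points of the potential. We prove that it is the limiting edge profile in smooth traps of any shape. If almost no classical orbit at the Fermi energy returns to its starting point, we prove that the leading correction to the Thomas–Fermi energy is $\ln(1+\alpha)/(24\pi\alpha)$ times the integral of the external force along the edge.

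## 1. Introduction

The Thomas–Fermi (TF) approximation describes a large trapped Fermi gas well, except in a thin layer along the border $\Gamma$ of the classically allowed region. In two dimensions, the leading gradient correction to the energy is an integral along this border. For unpolarized spin-½ fermions with effective potential energy $V$ and chemical potential $\mu$, Trappe *et al.* [1,2] found

$$\Delta_{\rm qu}E_1[U]=\frac1{24\pi}\int(\mathrm d\mathbf r)\,(\nabla^2U)\,\eta(-U),\qquad U=V-\mu, \tag{1}$$

where $\eta$ is the step function. They also continued the density across $\Gamma$ by an average over Airy functions, although at zero temperature that density diverges at stationary points of $V$.

Later work has improved the density for a *given* $V$ by Suzuki–Trotter factorizations [3,4], with interactions included by numerical iteration. The edge in a given smooth potential is well understood. It is the Airy gas of Kohn and Mattsson [5], whose profile is universal [6,7], and rigorous asymptotics are available for the energy [8] and the density [9,10].

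These results do not determine the edge once we include the simplest interaction,

$$E_{\rm int}[n]=\alpha\,\frac{\pi\hbar^2}{2m}\int(\mathrm d\mathbf r)\,n(\mathbf r)^2,\qquad \alpha>0. \tag{2}$$

This is the mean-field energy of a spin-balanced gas with contact repulsion, and also the Hartree energy of electrons screened by a nearby gate. In one dimension, short-range interactions become irrelevant at the edge [11]. The functional (2), however, scales like the two-dimensional kinetic energy and remains important down to zero density.

As a consequence, the TF effective potential has a kink on $\Gamma$: the force inside is smaller than the force outside by the factor $1+\alpha$. The perturbative evaluation of Eq. (1) with TF variables then contains the product $\delta(U)\eta(-U)$. Table 1 shows that no fixed value of $\eta(0)$ gives the correct answer.

| Evaluation | $C$ | Small $\alpha$ |
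|---|---|---|
| Eq. (1), $\eta(0)=0$ | $1/(1+\alpha)$ | $1-\alpha+\alpha^2$ |
| Eq. (1), $\eta(0)=\frac12$ | $(2+\alpha)/(2+2\alpha)$ | $1-\frac12\alpha+\frac12\alpha^2$ |
| Eq. (1), $\eta(0)=1$ | $1$ | $1$ |
| This work | $\ln(1+\alpha)/\alpha$ | $1-\frac12\alpha+\frac13\alpha^2$ |

*Table 1. The coefficient $C$ in the correction $\frac{C}{24\pi}\oint_\Gamma\mathrm dl\,|\nabla V_{\rm ext}|$ to the TF energy.*

One therefore has to solve a nonlinear boundary-layer problem, the fermionic counterpart of the Painlevé layer of a Bose condensate [12]. We show that it is exactly solvable.

Our tools come from the theory of Airy-kernel determinants. Amir, Corwin, and Quastel [13] related such determinants to an integro-differential Painlevé II equation. Cafasso, Claeys, and Ruzza [14] gave the Riemann–Hilbert formulation and the link to the Korteweg–de Vries (KdV) equation. Krajenbrink and Le Doussal [15] found the leading, cubic, term of the particular determinant that we need. To our knowledge, its identification with the self-consistent Fermi edge is new, as are its subleading terms and the results for traps.

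Section 2 fixes the variational problem, and Section 3 solves it for a constant force. We discuss the density in Section 4 and the energy in Section 5. Appendix A contains the asymptotic analysis of the straight edge, and Appendix B proves the statements about traps.

## 2. Energy functionals

We work at zero temperature and use the notation

$$W=V_{\rm ext}-\mu,\qquad \rho=\frac{\pi\hbar^2}{m}\,n,\qquad \kappa=\frac1{1+\alpha},\qquad \beta=1-\kappa,\qquad [x]_-=\max\{-x,0\}.$$

We set $2m=1$ unless $m$ is displayed. With the interaction (2) and the exact single-particle functional $E_1$, the variational equations of [1] are the Kohn–Sham equations

$$\rho(\mathbf r)=4\pi\hbar^2\langle\mathbf r|\eta(\hbar^2\nabla^2-U)|\mathbf r\rangle,\qquad U=W+\alpha\rho, \tag{3}$$

with fractional occupation allowed at the Fermi level. They characterize the minimum $\Omega=E-\mu N$ of the convex functional

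$$\mathcal E[\gamma]=2\,\mathrm{tr}\{(-\hbar^2\nabla^2+W)\gamma\}+\frac{\alpha}{4\pi\hbar^2}\int(\mathrm d\mathbf r)\,\rho_\gamma^2,\qquad \rho_\gamma(\mathbf r)=4\pi\hbar^2\langle\mathbf r|\gamma|\mathbf r\rangle, \tag{4}$$

over orbital density matrices $0\le\gamma\le1$. For confining $W$ the minimum is attained, and the minimizing density is unique. In what follows, "exact" refers to this problem; we do not address the accuracy of Eq. (2) as a model of many-body correlations.

The TF approximation is

$$\rho^{\rm TF}=\kappa[W]_-,\qquad \Omega^{\rm TF}=-\frac{\kappa}{4\pi\hbar^2}\int(\mathrm d\mathbf r)\,[W]_-^2, \tag{5}$$

and $\Gamma$ is the curve $W=0$. We study the limit $\hbar\to0$ at fixed $W$ and $\alpha$, in which $N\propto\hbar^{-2}$ and the gradient correction is of order one.

## 3. Self-consistent Airy gas

For $W=Fx$, we measure lengths in units of $(\hbar^2/F)^{1/3}$ and energies in units of $(\hbar F)^{2/3}$, and we write $\rho=G(x)$. After integration over the momentum along the edge, Eq. (3) reads

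$$G(x)=4\,\langle x|[h]_-^{1/2}|x\rangle,\qquad h=-\partial_x^2+u(x),\qquad u=x+\alpha G. \tag{6}$$

The corresponding density of $E_1$ is $e=-4\tau/(3\pi)$, with $\tau(x)=\langle x|[h]_-^{3/2}|x\rangle$.

We introduce a weight and a kernel,

$$\sigma(\lambda)=\Big(1-\mathrm e^{-\frac43\alpha\lambda^{3/2}}\Big)\eta(\lambda),\qquad \mathcal K_x(\lambda,\lambda')=\int_x^\infty\mathrm dy\,\mathrm{Ai}(y+\lambda)\,\mathrm{Ai}(y+\lambda'). \tag{7}$$

The kernel $\mathcal K_x$ defines an orthogonal projector. Since $\sqrt\sigma\,\mathcal K_x\sqrt\sigma$ is of trace class and $0\le\sigma<1$ pointwise, the norm of this product is less than one. Hence $D(x)=\det(1-\mathcal K_x\sigma)$ is positive and smooth for all real $x$. Our first result is that

$$\boxed{G(x)=-\frac2\alpha\,\partial_x^2\ln D(x)} \tag{8}$$

solves Eq. (6) for every $\alpha>0$.

To show this, let $a(\lambda)=\mathrm{Ai}(x+\lambda)$, and let primes denote $x$ derivatives. Since $\partial_x\mathcal K_x(\lambda,\lambda')=-a(\lambda)a(\lambda')$, we have

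$$f\equiv(\ln D)'=\int\mathrm d\lambda\,\sigma\,a\,q,\qquad q=(1-\mathcal K_x\sigma)^{-1}a. \tag{9}$$

Appendix A establishes two properties of $q$. It obeys

$$q''=(u+\lambda)\,q\qquad\text{with}\quad u=x-2f', \tag{10}$$

and it gives the local density of states of $h=-\partial_x^2+u$ as

$$\langle x|\delta(h+\lambda)|x\rangle=\big(1-\sigma(\lambda)\big)\,q(x,\lambda)^2. \tag{11}$$

Varying the weight in Eq. (9), and using the symmetry of $\mathcal K_x$, we find

$$\delta f=\int\mathrm d\lambda\,\delta\sigma(\lambda)\,q^2. \tag{12}$$

Now $a$ and $\mathcal K_x$ depend only on $x+\lambda$ and $x+\lambda'$. A shift of $x$ is therefore a shift of the weight, and $f'=-\int\mathrm d\lambda\,(\partial_\lambda\sigma)\,q^2$. The weight was chosen such that $\partial_\lambda\sigma=2\alpha\sqrt\lambda\,(1-\sigma)$ for $\lambda>0$. Thus

$$G=-\frac2\alpha f'=4\int_0^\infty\mathrm d\lambda\,\sqrt\lambda\,(1-\sigma)\,q^2, \tag{13}$$

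which, by Eq. (11), is the self-consistency condition (6). It also shows that $G>0$.

## 4. One-particle density

### 4.1. Edge profile

For $\alpha\to0$ we have $q\to a$, and Eq. (13) becomes the Airy average

$$G_0(x)=-2^{-2/3}\Big[y\int_y^\infty\mathrm dz\,\mathrm{Ai}(z)+\frac{\mathrm d\mathrm{Ai}(y)}{\mathrm dy}\Big],\qquad y=2^{2/3}x. \tag{14}$$

These are the first two terms of the zero-temperature density of [1]. The third term there, proportional to $\nabla^2U$, is of relative order $\hbar^{2/3}$ in the layer and causes the divergence at stationary points.

For general $\alpha$, put $s=f-\frac14\beta[x]_-^2$ and $S=\frac43\sqrt\kappa\,|x|^{3/2}$. Appendix A shows that, for $x\to-\infty$,

$$s(x)=-\frac{\alpha\kappa^{3/4}}{8\sqrt{2\pi}}\,\frac{\sin(S-\pi/4)}{|x|^{7/4}}+\mathcal O\big(\alpha|x|^{-5/2}\big). \tag{15}$$

The estimate is uniform for bounded $\alpha$, and each $x$ derivative costs at most a factor $|x|^{1/2}$ in the remainder. Therefore

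$$G(x)=\kappa|x|-\frac{\kappa^{5/4}}{\sqrt{8\pi}}\,\frac{\cos(S-\pi/4)}{|x|^{5/4}}+\mathcal O(x^{-2}),\qquad x\to-\infty. \tag{16}$$

For $x\to+\infty$, the operator $\sqrt\sigma\,\mathcal K_x\sqrt\sigma$ is exponentially small and Eq. (13) is dominated by $\lambda\sim x^{-1/2}$, so that

$$G(x)\simeq\frac{1}{4\sqrt{2\pi}}\,x^{-5/4}\,\mathrm e^{-\frac43x^{3/2}}. \tag{17}$$

The phase of the Friedel oscillations is thus set by the screened force, and the tail by the bare force. An Airy average with the screened force gives the correct phase, but its amplitude is too large by the factor $1+\alpha$.

### 4.2. Density in a trap and regions of validity

For a general trap we define the self-consistent Airy density

$$n^{\rm SA}(\mathbf r)=\frac{m}{\pi\hbar^2}\,A\,G\Big(\frac WA\Big),\qquad A=\Big(\frac{\hbar^2|\nabla W|^2}{2m}\Big)^{1/3}. \tag{18}$$

It involves only the external potential and requires no iteration. It is nonnegative by Eq. (13). At a stationary point off $\Gamma$ we have $A\to0$, and Eqs. (16) and (17) show that it tends continuously to $n^{\rm TF}$.

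We make the following assumptions on the trap:

- $W$ is smooth and negative somewhere, with $\nabla W\ne0$ on $\Gamma$.
- For some $k\ge1$, $W\ge c|\mathbf r|^k-C$, while $W$ and all its derivatives are $\mathcal O(|\mathbf r|^k)$ at infinity.

Here and below, $c$ and $C$ are positive constants. We call the trap *loop-free* if the points of the energy shell $\mathbf p^2+W=0$ whose orbit returns to its initial position have Liouville measure zero. This condition does not involve $\alpha$.

Let $n$ be the exact ground-state density. We prove in Appendix B that

$$\int_{\mathcal R}(\mathrm d\mathbf r)\,\big(n-n^{\rm SA}\big)^2=o(\hbar^{-2}) \tag{19}$$

in each of two cases:

(a) The trap is arbitrary, and $\mathcal R=\{W>-L\hbar^{2/3}\}$ with any fixed $L>0$.

(b) The trap is loop-free, and $\mathcal R$ is the whole plane.

For comparison, the integral of $(n^{\rm SA}-n^{\rm TF})^2$ is of exact order $\hbar^{-2}$ in both regions. Equation (18) therefore removes the entire leading error of the TF density. Case (a) includes the isotropic oscillator.

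## 5. Semiclassical energy functionals

### 5.1. Sum rules for the edge

Equation (10) implies $(q^2)'''=4(u+\lambda)(q^2)'+2u'q^2$. Integrating with the weight of Eq. (13) gives $G'''=4uG'+2u'G+16\tau'$. With $w=\alpha G=-2f'$, one integration from $x=+\infty$ yields

$$16\alpha\tau=w''-4xw-3w^2-4f. \tag{20}$$

Equation (12) with $\delta\sigma=\partial_\alpha\sigma$ gives $\partial_\alpha f=\frac43\tau$. The derivative of Eq. (20) is then

$$6\alpha\,\partial_\alpha w+w'''-6ww'-4xw'-2w=0. \tag{21}$$

This is the KdV equation of [14] in similarity variables, with the interaction strength in the role of time. Two of its balance laws determine the energy.

Let $\theta(x)$ be a smooth cutoff that equals one for $x\ge-R$, vanishes far to the left, and obeys $|\theta^{(j)}|\le C|x|^{-j}$ for $j\le3$. We multiply Eq. (21) by $\theta w$ and by $\theta x$, and integrate over $x$:

$$\begin{aligned}
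3\alpha\,\partial_\alpha\!\int\theta w^2&=\tfrac12\int\theta'''w^2-\tfrac32\int\theta'w'^2-2\int\theta'(w^3+xw^2),\\
6\,\partial_\alpha\Big(\alpha\!\int\theta xw\Big)+3\int\theta w^2&=\int(x\theta)'''w-3\int x\theta'w^2-4\int x^2\theta'w.
\end{aligned} \tag{22}$$

We write $w=\beta[x]_-+v$, where $v=-2s'$, and define

$$Q=\int\theta\,\big(w^2-\beta^2[x]_-^2\big),\qquad M=\int\theta xv.$$

The terms without $v$ are evaluated with

$$\int\theta'=1,\qquad \int x\theta''=-1,\qquad \int x^2\theta'''=2,\qquad \int x^3\theta'=-3\int\theta[x]_-^2.$$

All multiples of the last integral cancel in Eq. (22), because $\partial_\alpha\beta=\kappa^2$.

By Eq. (15), the functions $s$, $v$, and $v'$ are of order $\alpha|x|^{-7/4}$, $\alpha|x|^{-5/4}$, and $\alpha|x|^{-3/4}$, respectively. On the right-hand sides of Eq. (22), we rewrite $\int x^2\theta'v=2\int(x^2\theta')'s$ and bound all other terms with $v$ directly. This leaves

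$$3\alpha\,\partial_\alpha Q=-\tfrac12\beta^2+\mathcal O(\alpha^2R^{-3/4}),\qquad 6\,\partial_\alpha(\alpha M)+3Q=\beta+\mathcal O(\alpha R^{-3/4}).$$

Both $Q$ and $M$ vanish at $\alpha=0$. Integration over $\alpha$ gives

$$Q=-\tfrac16\big[\ln(1+\alpha)-\beta\big]+\mathcal O(\alpha^2R^{-3/4}),\qquad M=\tfrac1{12}\ln(1+\alpha)+\mathcal O(\alpha R^{-3/4}). \tag{23}$$

An integration by parts shows that $M=2\int\theta s+\mathcal O(\alpha R^{-3/4})$. Equation (20) then yields, with errors of the same order,

$$16\alpha\int\theta\,\big(\tau-\tfrac3{16}\kappa^2[x]_-^2\big)\simeq\beta-6M-3Q\simeq\tfrac12\beta.$$

In terms of the energy density, this is

$$\int\theta\,\Big(e+\frac{\kappa^2}{4\pi}[x]_-^2\Big)=-\frac{\kappa}{24\pi}+\mathcal O(R^{-3/4}). \tag{24}$$

By uniformity, Eq. (24) also holds at $\alpha=0$. Rescaling that case to the potential $\kappa x$ shows that the energy density $e_\kappa$ of *noninteracting* fermions in this potential obeys Eq. (24) as well. Hence $\int\theta\,(e-e_\kappa)\to0$ for $R\to\infty$.

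Since $\ln D(x)=-\int_x^\infty f$, we obtain as a by-product

$$\ln D(x)=-\frac{\alpha\,|x|^3}{12(1+\alpha)}-\frac1{24}\ln(1+\alpha)+\mathcal O(|x|^{-3/2}),\qquad x\to-\infty. \tag{25}$$

The cubic term agrees with [15]. The constant has the form familiar from genus-one free energies of matrix models [16].

### 5.2. Ground-state energy

Appendix B compares the interacting gas with noninteracting fermions in the smooth potential $\kappa W$, to which Eq. (1) applies. Per unit of $\oint_\Gamma\mathrm dl\,|\nabla W|$, that gas contributes $\kappa/(24\pi)$. Replacing its edge by the self-consistent one adds

$$\lim_{R\to\infty}\int\theta\,\Big[e-e_\kappa-\frac{\alpha}{4\pi}\big(G^2-\kappa^2[x]_-^2\big)\Big]=-\lim_{R\to\infty}\frac{Q}{4\pi\alpha}=\frac{\ln(1+\alpha)}{24\pi\alpha}-\frac{\kappa}{24\pi}. \tag{26}$$

The result, proved in Appendix B for every loop-free trap and every $\alpha>0$, is

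$$\boxed{\Omega=\Omega^{\rm TF}+\frac{\ln(1+\alpha)}{24\pi\alpha}\oint_\Gamma\mathrm dl\,|\nabla V_{\rm ext}|+o(1).} \tag{27}$$

The same correction applies to $E(N)-E^{\rm TF}(N)$, with $\Gamma$ taken at the TF chemical potential. For $\alpha\to0$ it reduces to Eq. (1). In traps that are not loop-free, we prove $\Omega=\Omega^{\rm TF}+\mathcal O(1)$. Shell oscillations can then be as large as the gradient correction, as they already are for $\alpha=0$ [1].

As an example, take a harmonic trap with an irrational frequency ratio $\omega_1/\omega_2$. A coordinate proportional to $\cos(\omega_jt+\varphi_j)$ returns to its initial value only if $\omega_jt$ or $\omega_jt+2\varphi_j$ is a multiple of $2\pi$. The first alternative cannot hold for both coordinates. Every loop therefore imposes one of countably many relations on $\varphi_1$ and $\varphi_2$, and the trap is loop-free. With $\bar\omega=\sqrt{\omega_1\omega_2}$, we obtain

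$$\frac{E(N)}{\hbar\bar\omega\sqrt{1+\alpha}}=\frac23N^{3/2}+\frac{\omega_1^2+\omega_2^2}{12\,\bar\omega^2}\,\frac{\ln(1+\alpha)}{\alpha}\,N^{1/2}+o(N^{1/2}). \tag{28}$$

The logarithm has a simple interpretation, which is formal and is not used in the proof. Suppose that a small temperature smooths the kink, and let $\eta_T$ be the Fermi function of $U$. Equation (1) then becomes $\frac1{24\pi}\int\mathrm d\eta_T\oint\mathrm dl\,|\nabla U|$, where the line integral runs over level curves of $U$. The finite-temperature TF equation gives $\nabla U=\nabla W/(1+\alpha\eta_T)$, and $\int_0^1\mathrm d\eta_T/(1+\alpha\eta_T)=\ln(1+\alpha)/\alpha$. Equation (27) shows that this value also holds at zero temperature, where the gradient expansion is not available.

## 6. Conclusions and perspectives

We have extended the Airy-averaged density and the gradient correction of [1] to a self-consistent two-dimensional gas with a local repulsion of any strength. One function, Eq. (8), describes the edge in all smooth traps. It gives the explicit density (18), with the error estimate (19), and it fixes the coefficient that the gradient expansion leaves ambiguous.

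Our trap estimates do not provide rates of convergence, and the interacting shell term of the isotropic oscillator remains undetermined. The construction of Section 3 relies on the relation between $\partial_\lambda\ln(1-\sigma)$ and the occupation of the transverse modes. This suggests extensions to finite temperature and to three dimensions.

## Appendix A. Riemann–Hilbert analysis of the straight edge

### A.1. Schrödinger equation

We follow [14,17]. For complex $\zeta$, let $\xi=\kappa^{-2/3}(\zeta+\kappa x)$ and

$$\Phi_\kappa=\begin{pmatrix}a_\kappa&b_\kappa\\a_\kappa'&b_\kappa'\end{pmatrix},\qquad a_\kappa=\kappa^{-1/6}\mathrm{Ai}(\xi),\qquad b_\kappa=\pi\kappa^{-1/6}\big[\mathrm{Bi}(\xi)\mp\mathrm i\,\mathrm{Ai}(\xi)\big].$$

Upper and lower signs refer to the upper and lower half-planes of $\zeta$. The determinant is one. On the real axis, the boundary values obey $\Phi_{\kappa+}=\Phi_{\kappa-}J(1)$, where

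$$J(z)=\begin{pmatrix}1&-2\pi\mathrm iz\\0&1\end{pmatrix}.$$

Put $p=(1-\mathcal K_x\sigma)^{-1}a'$ and $f_1=\int\sigma a'q=\int\sigma ap$, and define

$$Y(\zeta)=1+\int_0^\infty\frac{\mathrm d\lambda\,\sigma}{\lambda-\zeta}\begin{pmatrix}q\\p\end{pmatrix}\begin{pmatrix}-a'&a\end{pmatrix}=1+\frac1\zeta\begin{pmatrix}f_1&-f\\ *&-f_1\end{pmatrix}+\mathcal O(\zeta^{-2}).$$

The entry marked $*$ is not needed. Since $\sigma$ is continuously differentiable and the Airy functions decay rapidly, $Y$ is continuous up to the cut.

The identity

$$\mathcal K_x(\lambda,\zeta)=\frac{a(\lambda)a'(\zeta)-a'(\lambda)a(\zeta)}{\lambda-\zeta}$$

shows that $Y$ maps $(a,a')^{\rm T}$ to $(q,p)^{\rm T}$, both continued to entire functions of $\zeta$. By the Plemelj formula, $\Psi=Y\Phi_1$ then has the jump

$$\Psi_+=\Psi_-\,J(1-\sigma). \tag{A.1}$$

This jump has unit determinant and does not depend on $x$. Liouville's theorem and the expansion of $Y$ give $\det\Psi=1$ and

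$$\Psi'=\begin{pmatrix}-f&1\\x+\zeta-2f_1&f\end{pmatrix}\Psi.$$

In particular, $q'=p-fq$, so that Eq. (9) implies $f'=2f_1-f^2$. Eliminating the second row, we find that both $q=\Psi_{11}$ and $\tilde q=\Psi_{12}$ solve Eq. (10), with $\zeta$ in place of $\lambda$. Their Wronskian is one.

### A.2. Behavior deep inside the gas

We use the steepest-descent method of Deift and Zhou [18] to compare $\Psi$ with $\Phi_\kappa$. With principal branches, let

$$\vartheta=\tfrac23\alpha\zeta^{3/2},\qquad \Theta_\kappa=\frac2{3\kappa}(\zeta+\kappa x)^{3/2},\qquad T(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix}.$$

Set $t=0$ for $\mathrm{Re}\,\zeta>0$ and $t=\pm\frac{\mathrm i}{2\pi}(1-\mathrm e^{-2\vartheta})$ for $\mathrm{Re}\,\zeta<0$, and define

$$Z=\Psi\;\mathrm{diag}(\mathrm e^{-\vartheta},\mathrm e^{\vartheta})\;T(t)\;\Phi_\kappa^{-1}. \tag{A.2}$$

*Jumps.* On the positive real axis, $1-\sigma=\mathrm e^{-2\vartheta}$, so that $Z$ has no jump there. On the negative real axis, $\vartheta_-=-\vartheta_+$, and multiplication shows that

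$$T(-t_-)\begin{pmatrix}\mathrm e^{-2\vartheta_+}&-2\pi\mathrm i\\0&\mathrm e^{2\vartheta_+}\end{pmatrix}T(t_+)=J(1).$$

Hence $Z$ has no jump there either. It is bounded at the origin, and its only jump is on the imaginary axis:

$$Z_{\rm left}=Z_{\rm right}(1+\Delta),\qquad \Delta=t\begin{pmatrix}b_\kappa b_\kappa'&-b_\kappa^2\\b_\kappa'^2&-b_\kappa b_\kappa'\end{pmatrix}. \tag{A.3}$$

*Large $\zeta$.* In the right half-plane,

$$\Phi_\kappa=\begin{pmatrix}(\zeta+\kappa x)^{-1/4}&0\\0&(\zeta+\kappa x)^{1/4}\end{pmatrix}\begin{pmatrix}1&1\\-1&1\end{pmatrix}\big(1+\mathcal O(\xi^{-3/2})\big)\begin{pmatrix}\mathrm e^{-\Theta_\kappa}/\sqrt{4\pi}&0\\0&\sqrt\pi\,\mathrm e^{\Theta_\kappa}\end{pmatrix}.$$

In the left half-plane, the same expansion holds for $\tilde\Phi_\kappa=\Phi_\kappa T(\mp\mathrm i/2\pi)$, uniformly up to the negative axis. There, Eq. (A.2) equals $Y\tilde\Phi_1\,\mathrm{diag}(\mathrm e^{-\vartheta},\mathrm e^\vartheta)\,\tilde\Phi_\kappa^{-1}$.

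The growing exponents cancel, since

$$\Theta_\kappa-\Theta_1-\vartheta=-\frac{\beta x^2}{4\sqrt\zeta}+\mathcal O(\zeta^{-3/2}).$$

Multiplying out, we get

$$Z=T\big(\tfrac14\beta x^2\big)+\mathcal O(\zeta^{-1}),\qquad \lim_{\zeta\to\infty}\zeta Z_{12}=\tfrac14\beta x^2-f=-s\quad\text{for }x<0. \tag{A.4}$$

We normalize $Z$ to the unit matrix at infinity by multiplying on the left with $T(-\frac14\beta x^2)$. This leaves its first row unchanged.

*Size of the jump.* Let $x=-X$ with $X$ large, and $\zeta=\mathrm iy$ with $y>0$. The lower half-axis follows by complex conjugation. The function $\mathrm{Re}(\Theta_\kappa-\vartheta)$ vanishes at $y=0$, and

$$\partial_y\mathrm{Re}(\Theta_\kappa-\vartheta)=-(1+\alpha)\,\mathrm{Im}\sqrt{\mathrm iy-\kappa X}+\alpha\,\mathrm{Im}\sqrt{\mathrm iy}\le-\sqrt{\kappa X}.$$

Moreover, $|1-\mathrm e^{-2\vartheta}|\le2|\vartheta|\,|\mathrm e^{-2\vartheta}|$. After conjugation with $\mathrm{diag}(X^{1/4},X^{-1/4})$, all entries of $\Delta$ are therefore bounded by

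$$C\alpha\,y^{3/2}\,\mathrm e^{-cy\sqrt X},$$

uniformly for bounded $\alpha$. The conjugated jump has supremum norm $\mathcal O(\alpha X^{-3/4})$ and $L^2$ norm $\mathcal O(\alpha X^{-1})$.

The Cauchy operator is bounded on $L^2$, so the Neumann series for the conjugated problem converges and gives its unique solution. In the coefficient of $1/\zeta$, the terms beyond first order are bounded by a constant times the squared $L^2$ norm. Undoing the conjugation supplies a factor $X^{-1/2}$ in the upper right entry. With Eq. (A.4),

$$s=\frac1{2\pi^2}\,\mathrm{Im}\int_0^\infty\mathrm dy\,(1-\mathrm e^{-2\vartheta})\,b_\kappa^2+\mathcal O(\alpha^2X^{-5/2}).$$

The integral is dominated by $y\sim X^{-1/2}$. There, with relative errors $\mathcal O(X^{-3/4})$,

$$1-\mathrm e^{-2\vartheta}\simeq\tfrac43\alpha\,\mathrm e^{3\pi\mathrm i/4}y^{3/2},\qquad b_\kappa^2\simeq-\frac{\mathrm i\pi}{\sqrt{\kappa X}}\,\mathrm e^{-\mathrm iS-2y\sqrt{X/\kappa}}.$$

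Integration over $y$ gives Eq. (15).

These bounds persist in the complex disk $|x+X|\le X^{-1/2}$, where $\Theta_\kappa$ changes by at most $C(1+|y|/X)^{1/2}$. The Neumann series is analytic in $x$ in this disk. Cauchy's estimate then gives the statement about derivatives that follows Eq. (15).

### A.3. Local density of states

Fix a nonreal $\zeta$ with $\mathrm{Re}\,\zeta>0$. For $x\to+\infty$, the solution $q$ decays like $a$. For $x\to-\infty$, the first row of $Z$ tends to $(1,0)$, so that

$$\tilde q=\mathrm e^{-\vartheta}\,(Z_{11}b_\kappa+Z_{12}b_\kappa')$$

decays faster than any power. Since $u\ge x$, the operator $h$ is essentially self-adjoint, and therefore

$$\langle x|(h+\zeta)^{-1}|x\rangle=q\,\tilde q.$$

This identity extends to all nonreal $\zeta$ by analyticity. The right-hand side has continuous boundary values, and by Eq. (A.1) its jump is $-2\pi\mathrm i\,(1-\sigma)q^2$. This proves Eq. (11).

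## Appendix B. From the straight edge to a trap

### B.1. Noninteracting reference gas

Let $H_2=-\hbar^2\nabla^2+\kappa W$, and let $\rho_2$ be the density of $\eta(-H_2)$. The zero-energy orbits of $\kappa W$ and $W$ are the same curves. We use three published results for smooth potentials.

(i) The energy obeys [8; 10, Chap. 4]

$$E_1[\kappa W]=-\frac{\kappa^2}{4\pi\hbar^2}\int[W]_-^2+\frac\kappa{24\pi}\oint_\Gamma\mathrm dl\,|\nabla W|+E_{\rm sh}.$$

Here $E_{\rm sh}=\mathcal O(1)$, and $E_{\rm sh}=o(1)$ if the periodic orbits have measure zero on the energy shell.

(ii) Where $W\le-\hbar^{2/3}$, the density obeys [9, Sec. 1.3]

$$|\rho_2+\kappa W|\le C\hbar+C\hbar^{3/2}|W|^{-5/4},$$

with $C$ uniform under small shifts of $\mu$.

(iii) At each point with $W<0$ at which the looping directions have measure zero, $\rho_2+\kappa W=o(\hbar)$ [10, Chap. 5].

In a loop-free trap, $E_{\rm sh}=o(1)$, and by Fubini's theorem (iii) applies at almost every point.

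### B.2. Local limit at the edge

In B.2 and B.3 we measure lengths and energies in units of $\varepsilon=\hbar^{2/3}$. Then $\hbar=1$, the potential becomes $W(\varepsilon\mathbf r)/\varepsilon$, and $\Gamma$ has length of order $1/\varepsilon$. Physical energies are $\varepsilon$ times scaled energies. We denote by $d$ the signed distance to $\Gamma$, positive outside.

Define $\nu_1=A\,G(W/A)$ and $\nu_2=-\kappa W$. For $j=1,2$, let

$$H_j=-\nabla^2+W+\alpha\nu_j,\qquad P_j=\eta(-H_j),\qquad \rho_j=4\pi\langle\mathbf r|P_j|\mathbf r\rangle,\qquad e_j=2\langle\mathbf r|H_jP_j|\mathbf r\rangle.$$

Seen from a point of $\Gamma$ with force $F$ and normal coordinate $x$, the two potentials converge locally uniformly to $F^{2/3}u(F^{1/3}x)$ and $\kappa Fx$. Both are bounded below by a Lipschitz function $\ell(d)$ that equals $cd$ for $d>0$ and $Cd$ for $d<0$.

The Feynman–Kac formula and dominated convergence show that $\langle\mathbf r|\mathrm e^{-tH_j}|\mathbf r\rangle$ tends to its straight-edge value for every $t>0$. They also give the bound $C_t\,\mathrm e^{-t\ell(d)}$.

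By the continuity theorem for Laplace transforms, the local spectral measures, weighted with $\mathrm e^{-E}$, converge weakly. The limits have no atom at $E=0$. Thus $\rho_j$ and $e_j$ converge pointwise to their straight-edge values, and they are bounded in modulus by $C\mathrm e^{-\ell(d)}$.

By Eq. (6), $\rho_1$ and $\nu_1$ have the *same* limit. Equations (16) and (17), together with the assumptions on $W$, also give

$$\nu_1\le C(1+d)^{-2}\quad(d\ge0),\qquad |\nu_1-\nu_2|\le C|d|^{-5/4}\quad(d\le-1). \tag{B.1}$$

Dominated convergence thus applies to the integrals $\varepsilon\int(\mathrm d\mathbf r)$ over $d\ge-\text{const}$ that occur below. They become integrals $\oint\mathrm dl\int\mathrm dx$ of straight-edge quantities.

### B.3. Upper and lower bounds

Let $\varphi$ be a smooth function that rises from $0$ to $\pi/2$ on the interval $[1,2]$. For $R^2\ge-d\ge R$, put

$$\chi_1=\cos\varphi\Big(\frac{\ln|d|}{\ln R}\Big),\qquad \chi_2=\sin\varphi\Big(\frac{\ln|d|}{\ln R}\Big).$$

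Continue these functions by constants, so that $\chi_1=1$ for $d\ge-R$ and $\chi_2=1$ for $d\le-R^2$. Then $\chi_1^2$ is a cutoff of the kind used in Section 5.1. The function $\omega=|\nabla\chi_1|^2+|\nabla\chi_2|^2$ is supported in the transition zone, where $\omega\le C/(d\ln R)^2$.

We call a quantity $I$ *negligible* if $\lim_{R\to\infty}\limsup_{\varepsilon\to0}\varepsilon|I|=0$. The symbols $\approx$ and $\lesssim$ indicate relations that hold up to negligible terms. With $\nu=\chi_1^2\nu_1+\chi_2^2\nu_2$ and the $L^2$ norm $\|\cdot\|$, Section B.2 gives

$$\int\omega\rho_j\approx\int\omega\nu\approx\|\omega\|^2\approx\|\nu-\nu_1\|^2\approx\int\chi_1^2(\rho_1-\nu_1)^2\approx0. \tag{B.2}$$

For the first two integrals, the densities grow at most linearly with depth, and $\int\mathrm dx\,|x|\,\omega\le C/\ln R$. The fourth term is controlled by Eq. (B.1), and the last by self-consistency.

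Next, let $I_{\rm sh}=\int\chi_2^2(\rho_2-\nu_2)^2$. By (ii), $\varepsilon I_{\rm sh}$ is bounded uniformly in $R$. The part of it that lies within a physical distance $\delta$ of $\Gamma$ is at most $C\delta+CR^{-3/2}$. In a loop-free trap, the rest tends to zero by (iii) and dominated convergence, so that $I_{\rm sh}\approx0$.

We now split the functional. Define

$$\mathcal E_j[\gamma]=2\,\mathrm{tr}\{(-\nabla^2+W)\chi_j\gamma\chi_j\}+\frac\alpha{4\pi}\int\chi_j^2\rho_\gamma^2.$$

The IMS localization formula [19] and the convexity of the square give

$$\mathcal E[\gamma]=\mathcal E_1[\gamma]+\mathcal E_2[\gamma]-\frac1{2\pi}\int\omega\rho_\gamma,\qquad \mathcal E[\chi_1\gamma_1\chi_1+\chi_2\gamma_2\chi_2]\le\mathcal E_1[\gamma_1]+\mathcal E_2[\gamma_2]. \tag{B.3}$$

The glued density matrix lies between $0$ and $1$ whenever $\gamma_1$ and $\gamma_2$ do. Completing the square, we have

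$$\mathcal E_j[\gamma]=2\,\mathrm{tr}\{H_j\chi_j\gamma\chi_j\}+\frac\alpha{4\pi}\int\chi_j^2\big[(\rho_\gamma-\nu_j)^2-\nu_j^2\big].$$

For either cutoff $\chi$,

$$2\,\mathrm{tr}\{H_j\chi P_j\chi\}=\int\chi^2e_j+\frac1{2\pi}\int|\nabla\chi|^2\rho_j.$$

Furthermore, $P_j$ minimizes $\mathrm{tr}\{H_j\gamma\}$, and we may compare it with $\chi_j\gamma\chi_j+\chi_iP_j\chi_i$, where $i\neq j$. With $B_j=\int\chi_j^2\,(e_j-\alpha\nu_j^2/4\pi)$, these facts and Eq. (B.2) yield

$$\mathcal E_j[\gamma]\gtrsim B_j+\frac\alpha{4\pi}\int\chi_j^2(\rho_\gamma-\nu_j)^2 \tag{B.4}$$

uniformly in $\gamma$, with equality up to negligible terms for $\gamma=P_j$.

Let $\gamma_*$ be a minimizer, with density $\rho_*$. We have

$$\sum_j\chi_j^2(\rho_*-\nu_j)^2\ge(\rho_*-\nu)^2,\qquad \int\omega\rho_*\le\int\omega\nu+\frac\alpha4\|\rho_*-\nu\|^2+\frac1\alpha\|\omega\|^2.$$

We insert $\gamma_*$ into the first relation of Eq. (B.3) and $\gamma_j=P_j$ into the second. This gives

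$$B_1+B_2+\frac\alpha{8\pi}\|\rho_*-\nu\|^2\lesssim\Omega\lesssim B_1+B_2+\frac\alpha{4\pi}I_{\rm sh}. \tag{B.5}$$

It remains to evaluate

$$B_1+B_2=\int e_2-\frac{\alpha\kappa^2}{4\pi}\int[W]_-^2+\int\chi_1^2\Big[e_1-e_2-\frac\alpha{4\pi}\big(\nu_1^2-\kappa^2[W]_-^2\big)\Big].$$

In physical units, the first two terms equal $\Omega^{\rm TF}+\frac{\kappa}{24\pi}\oint\mathrm dl\,|\nabla W|+E_{\rm sh}$ by (i). In the last term, the integrand scales as $F^{4/3}$ and the layer width as $F^{-1/3}$. By B.2, this term therefore tends to $\oint\mathrm dl\,|\nabla W|$ times the value in Eq. (26), when first $\varepsilon\to0$ and then $R\to\infty$.

Equation (B.5) now proves $\Omega=\Omega^{\rm TF}+\mathcal O(1)$ in every trap, and Eq. (27) in loop-free traps. In the latter case, it also gives $\|\rho_*-\nu_1\|^2\approx0$, which is Eq. (19), case (b).

For case (a), we compare $\gamma_*$ with $\chi_1P_1\chi_1+\chi_2\gamma_*\chi_2$. The term $\mathcal E_2[\gamma_*]$ cancels in Eq. (B.3), and Eq. (B.4) gives

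$$\frac\alpha{4\pi}\int\chi_1^2(\rho_*-\nu_1)^2\lesssim\frac1{2\pi}\int\omega\rho_*\le\frac1{2\pi}\Big(\int\omega\nu+\|\omega\|\,\|\rho_*-\nu\|\Big).$$

By Eq. (B.5), $\varepsilon\|\rho_*-\nu\|^2$ is bounded in every trap, so the right-hand side is negligible. Since $\chi_1=1$ on $\mathcal R$ for large $R$, case (a) follows.

### B.4. Fixed particle number

We return to physical units and consider a loop-free trap with $N=\int n^{\rm TF}$. The bound $E(N)\ge\Omega+\mu N$ is immediate.

For the opposite bound, take $\gamma_R=\chi_1P_1\chi_1+\chi_2P_2\chi_2$. By B.2 and B.3, for small $\hbar$ it has $\mathcal E[\gamma_R]\le\Omega+\delta_R$, and its particle number differs from $N$ by at most $\delta_R/\hbar$. Here $\delta_R\to0$ for $R\to\infty$.

Now let $\gamma_\pm=\eta(\pm K\hbar-H_2)$, with densities $\rho_\pm$ and a large fixed $K$. By (ii) and the bounds of B.2, the particle numbers of $\gamma_\pm$ lie above and below $N$ by amounts of exact order $1/\hbar$. The same estimates give

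$$\|\rho_\pm-\rho^{\rm TF}\|^2=\mathcal O(\hbar^2),\qquad \int_{W>0}W\rho_\pm=\mathcal O(\hbar^2),\qquad 2\,\mathrm{tr}\{H_2\gamma_\pm\}=E_1[\kappa W]+\mathcal O(1).$$

Completing the square as above, we find $\mathcal E[\gamma_\pm]=\Omega+\mathcal O(1)$.

Mixing $\gamma_R$ with a fraction $\mathcal O(\delta_R)$ of $\gamma_+$ or $\gamma_-$ restores the particle number $N$. By convexity, the mixture has $\mathcal E\le\Omega+\mathcal O(\delta_R)$. Hence $E(N)=\Omega+\mu N+o(1)$.
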